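\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}^\dagger}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A short proof of base change for relative fundamental groups}
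\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Lazda's theorem that the fibres of the relative unipotent fundamental group of a pointed family are the unipotent fundamental groups of its fibres. One argument covers both regular connections in characteristic zero and overconvergent $F$-isocrystals over a finite field, and the base may have any dimension. The tower of universal extensions used in earlier proofs is replaced by a single mapping cone, that of restriction to the section.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kim's non-abelian version of Chabauty's method \cite{Kim09} studies a rational point of a curve through the torsor of unipotent paths joining it to a fixed base point. Over a function field, rational points spread out to sections of a family $f:X\rightarrow S$, so one first needs a unipotent fundamental group which lives over $S$. Lazda constructed such a group in \cite{Laz15}, building on ideas of Wildeshaus \cite{Wil97}. He considers the local systems on $X$ which are iterated extensions of pull-backs from $S$. Their Tannaka group maps onto that of $S$, and a section $e$ of $f$ makes the kernel into a group scheme $\pi_1(X/S,e)$ in local systems on $S$. His main result is that this object has the right fibres. We will prove it in the following form.

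\begin{theoremu}
Let $f:X\rightarrow S$ be a smooth morphism of smooth varieties over a field $k$, with geometrically connected base and fibres. Let $e$ be a section of $f$ and $s\in S$ a closed point.
\begin{enumerate}
\item If $k$ is algebraically closed of characteristic zero, and $X$ is obtained from a smooth and proper $S$-scheme by removing a relative normal crossings divisor, then the natural map $\pi_1^\dR(X_s,e(s))\rightarrow\pi_1^\dR(X/S,e)_s$ is an isomorphism.
\item If $k$ is finite, $f$ is proper, and the embedding condition \ref{hyp} holds, then the natural map $\pi_1^\rig(X_s,e(s))\rightarrow\pi_1^\rig(X/S,e)_s$ is an isomorphism.
\end{enumerate}
\end{theoremu}

In \cite{Laz15} this is proved when $S$ is an affine curve, under a slightly stronger embedding condition, and other curves are then reached by gluing. That paper also gives a topological proof of (1) over $\mathbb{C}$ for any $S$, and a $p$-adic statement over more general bases appears in the preprint arXiv:1301.6073. Our contribution is therefore the proof rather than the statement.

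The algebraic proofs known to us all rest on a tower of universal extensions, as in Hadian's work \cite{Had11}. Lazda builds the tower on $X_s$, establishes its mapping property, and lifts it to $X$ one step at a time. Each step uses the Leray spectral sequence and meets an obstruction in an $H^2$. In characteristic $p$ each step also needs a Frobenius equivariant splitting, which has to be carried through the induction. Chiarellotto, Di Proietto and Shiho \cite{CDPS23} prove a logarithmic version by means of pointed universal objects of the same kind. Jacobsen \cite{Jac22} reproves the de Rham theorem from a general criterion, which asks that a homomorphism of group schemes induce isomorphisms on $H^0$ and $H^1$ for suitable coefficients. There the tower moves into the proof of the criterion, where both co-ordinate rings are constructed as colimits of universal iterated extensions.

We observe that nothing universal is needed. It is enough to embed each relatively unipotent $E$ in some relatively unipotent $E'$ in which all classes of $H^1(X_s,E)$ die, and such an $E'$ can be written down directly. The cone of the restriction map $\R f_*E\rightarrow e^*E$ has no cohomology in negative degrees. Its zeroth cohomology $M$ therefore maps to $\R f_*E[1]$, and the adjoint map $f^*M\rightarrow E[1]$ is the class of the required extension. This uses no spectral sequence, no obstruction class and no splitting, and the cohomology of the relative fundamental group never has to be computed.

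Some of the ingredients have clear precedents. Our Lemma \ref{criterion} is a relative of Jacobsen's criterion, and the fact that a condition on $H^0$ alone gives surjectivity is attributed in \cite{Jac22} to D'Addezio and Esnault (see also \cite[Appendix A]{DE22}). Testing exactness on stabilisers of lines is the idea behind dos Santos' criterion \cite[Lemma 4.3]{dS15}. Cohomology relative to a base point is familiar from Beilinson's description of the unipotent fundamental group \cite[\S3]{DG05}.

Section \ref{zero} contains the whole argument, written for connections. In Section \ref{charp} we check that the objects it produces carry Frobenius structures. Like \cite{Laz15}, we take as known the formalism of algebraic and arithmetic $\cur{D}$-modules, including Caro's theorem on smooth and proper direct images. What we use from it is listed as (D1)--(D4) below. No result of \cite{Laz15} is assumed.

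\section{De Rham fundamental groups of smooth families}\label{zero}

In this section $f$, $e$ and $s$ are as in part (1) of the theorem. Write $x=e(s)$, and let $i:X_s\rightarrow X$ be the inclusion. For a Tannakian category $\cur{T}$ with a fibre functor $\omega$, let $G(\cur{T},\omega)$ be the group scheme of tensor automorphisms of $\omega$. Let $\pi(\cur{T})$ be Deligne's fundamental group \cite[\S6]{Del89}, an affine group scheme in $\cur{T}$ such that $\omega(\pi(\cur{T}))=G(\cur{T},\omega)$ for all $\omega$. Unit objects are denoted by $\one$, and representations are finite dimensional.

\subsection{The relative fundamental group and a criterion for base change}\label{defs}

For $Y$ smooth and connected, let $\IC(Y)$ be the Tannakian category of vector bundles with regular integrable connection. Let $\cur{N}\subset\IC(X)$ be the full subcategory of \emph{relatively unipotent} objects, that is, iterated extensions of objects $f^*V$ with $V\in\IC(S)$. Any sub-object $E\subset f^*V$ equals $f^*e^*E$, because these two sub-objects have the same fibre at $x$. Hence $\cur{N}$ is stable under sub-quotients, and is a Tannakian subcategory.

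\begin{definition}[Lazda]\label{defpi}
The relative fundamental group $\pi_1^\dR(X/S,e)$ is the kernel of the homomorphism $e^*\pi(\cur{N})\rightarrow\pi(\IC(S))$ induced by $f^*$. It is an affine group scheme in $\IC(S)$.
\end{definition}

Its fibre at $s$ is therefore
\begin{equation}\label{fibre}
N=\ker\big(G(\cur{N},x^*)\rightarrow G(\IC(S),s^*)\big),
\end{equation}
the largest subgroup of $G(\cur{N},x^*)$ acting trivially on every $x^*f^*V$. Let $U=\pi_1^\dR(X_s,x)$ be the Tannaka group of the category of unipotent connections on $X_s$. Since $i^*f^*V$ is always trivial, $i^*$ induces a homomorphism $\phi:U\rightarrow N$.

\begin{theorem}\label{mainzero}
The homomorphism $\phi:\pi_1^\dR(X_s,x)\rightarrow\pi_1^\dR(X/S,e)_s$ is an isomorphism.
\end{theorem}

We will use the following criterion. It allows a finite extension of the coefficient field, in order to deal later with closed points that are not rational.

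\begin{lemma}\label{criterion}
Let $\cur{T}$ be a Tannakian category over a field $K$ of characteristic zero, and $\omega$ a fibre functor with values in a finite extension $L$ of $K$. Let $N$ be a closed subgroup of $G=G(\cur{T},\omega)$, and $\phi:U\rightarrow N$ a homomorphism from a pro-unipotent group over $L$. Suppose that the following hold for every $E\in\cur{T}$.
\begin{itemize}
\item[(S)] The group $N$ fixes every vector of $\omega(E)^U$.
\item[(I)] There is a monomorphism $E\rightarrow E'$ in $\cur{T}$ such that $\Ext^1_U(L,\omega(E))\rightarrow\Ext^1_U(L,\omega(E'))$ is zero.
\end{itemize}
Then $\phi$ is an isomorphism.
\end{lemma}

\begin{proof}
We first show, by induction on dimension, that every representation $W$ of $U$ embeds in some $\omega(E)$. If $W\neq0$, unipotence gives an exact sequence $0\rightarrow W'\rightarrow W\rightarrow L\rightarrow0$. Embed $W'$ in some $\omega(E)$, and choose $E'$ as in (I). The extension splits after push-out along $W'\hookrightarrow\omega(E')$, so this embedding extends to a map $W\rightarrow\omega(E')$. Together with $W\rightarrow L$, this embeds $W$ in $\omega(E'\oplus\one)$.

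A homomorphism of affine group schemes is a closed immersion if every representation of the source is a sub-quotient of one restricted from the target \cite[Proposition 2.21(b)]{DM82}. We may therefore regard $U$ as a closed subgroup of $N$.

By \cite[Proposition 3.11]{DM82}, every representation $W$ of $G$ has the form $L\otimes_{L\otimes_KL}\omega(E)$ for an $L$-module $E$ in $\cur{T}$. As $L/K$ is separable, $W$ is a direct summand of $\omega(E)$, so (S) shows that $N$ fixes $W^U$. Now let $G_\alpha$ be an algebraic quotient of $G$, and let $U_\alpha\subset N_\alpha$ be the images of $U$ and $N$. By Chevalley's theorem \cite[\S16.1]{Wat79}, $U_\alpha$ is the stabiliser of a line in some representation of $G_\alpha$. Being pro-unipotent, $U$ acts trivially on this line. Hence so does $N$, and $N_\alpha=U_\alpha$. Since $\cur{O}(G)$ is the union of the $\cur{O}(G_\alpha)$, the subgroups $U$ and $N$ are defined by the same ideal.
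\end{proof}

\subsection{An algebraic proof of Theorem \ref{mainzero}}\label{core}

Let $D(Y)$ be the bounded derived category of $\cur{D}_Y$-modules with holonomic cohomology, with its standard t-structure and cohomology functors $\cur{H}^j$. For a morphism $g$, let $g^*$ be the pull-back of $\cur{D}$-modules given by the derived pull-back of $\cur{O}$-modules. We need three standard facts.

\begin{itemize}
\item[(D1)] $\IC(Y)$ is a full subcategory of the heart of $D(Y)$, stable under kernels, cokernels and extensions. The functors $g^*$ are triangulated, are compatible with composition, and restrict to the usual pull-backs on these subcategories.
\item[(D2)] The functor $f^*:D(S)\rightarrow D(X)$ has a right adjoint $\R f_*$. For $E\in\cur{N}$, the objects $\R^jf_*E=\cur{H}^j(\R f_*E)$ lie in $\IC(S)$, and vanish for $j<0$.
\item[(D3)] For $j=0,1$ there are isomorphisms $s^*\R^jf_*E\cong\Ext^j_{\IC(X_s)}(\one,i^*E)$, natural in $E\in\cur{N}$.
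\end{itemize}

For the stability of regular connections in (D1), see \cite[II, \S4]{Del70}. In (D2) the adjoint is $f_+[-d]$, where $d$ is the relative dimension \cite[\S3.2]{HTT08}, so that $\R^jf_*E$ is relative de Rham cohomology with its Gauss--Manin connection. Its coherence and regularity are in \cite[II, \S\S6--7]{Del70}. These sources work over $\mathbb{C}$, but the proof of the adjunction is algebraic, and the other statements pass to $k$ by the Lefschetz principle.

Fact (D3) is base change \cite[Theorem 1.7.3]{HTT08}, which identifies $\cur{H}^j(s^*\R f_*E)$ with $\Hom_{D(X_s)}(\one,i^*E[j])$. The first group is $s^*\R^jf_*E$, because $s^*$ sends every cohomology object of $\R f_*E$ into the heart. For $j=0,1$ the second is $\Ext^j_{\IC(X_s)}(\one,i^*E)$, by (D1). As unipotent objects are stable under extensions, we may rewrite (D3) as
\begin{equation}\label{bc}
s^*\R^0f_*E\cong(x^*E)^U,\qquad s^*\R^1f_*E\cong\Ext^1_U(\one,x^*E).
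\end{equation}

Fix $E\in\cur{N}$ and put $V=\R^0f_*E$. Let $\eps:f^*\R f_*E\rightarrow E$ be the counit, let $\iota:V\rightarrow\R f_*E$ be the truncation map, and let $\eps_0=\eps\circ f^*\iota:f^*V\rightarrow E$ be the adjoint of $\iota$. We begin with the usual description of $\eps_0$, which gives condition (S).

\begin{proposition}\label{hzero}
The map $\eps_0$ is injective, and the image of $x^*\eps_0$ is $(x^*E)^U$.
\end{proposition}

\begin{proof}
By adjunction $\iota$ factors through $\R f_*(\eps_0)$, so $\R^0f_*(\eps_0)$ is surjective. By the naturality of (\ref{bc}), $x^*\eps_0$ maps $(x^*f^*V)^U=x^*f^*V$ onto $(x^*E)^U$. These spaces have the same dimension, again by (\ref{bc}), since $x^*f^*V=s^*V$. Thus $x^*\eps_0$ is injective, and so is $\eps_0$ because $x^*$ is exact and faithful.
\end{proof}

The next proposition gives condition (I), and is the main point of the paper.

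\begin{proposition}\label{hone}
There is an exact sequence
\begin{equation}\label{ext}
0\rightarrow E\overset{u}{\rightarrow}E'\rightarrow f^*M\rightarrow0
\end{equation}
in $\IC(X)$, with $M\in\IC(S)$, such that $\R^1f_*(u)=0$.
\end{proposition}

\begin{proof}
Since $f\circ e=\mathrm{id}$, pulling back the counit along $e$ gives a map $e^*\eps:\R f_*E\rightarrow e^*E$. Complete it to a distinguished triangle
\begin{equation}\label{cone}
\R f_*E\overset{e^*\eps}{\longrightarrow}e^*E\longrightarrow C\longrightarrow\R f_*E[1].
\end{equation}
Then $\cur{H}^j(C)=0$ for $j<-1$, and we have an exact sequence
\begin{equation}\label{les}
0\rightarrow\cur{H}^{-1}(C)\rightarrow V\overset{e^*\eps_0}{\longrightarrow}e^*E\rightarrow\cur{H}^0(C)\rightarrow\R^1f_*E\rightarrow0.
\end{equation}
Put $M=\cur{H}^0(C)$, which lies in $\IC(S)$ by (\ref{les}), (D1) and (D2). By Proposition \ref{hzero} and the exactness of $e^*$ on $\IC(X)$, the map $e^*\eps_0$ is injective. Hence $C$ is concentrated in degrees $\geq0$, and there is a truncation map $M\rightarrow C$. The composite
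\[
b:M\rightarrow C\rightarrow\R f_*E[1]
\]
induces on $\cur{H}^0$ the surjection $M\rightarrow\R^1f_*E$ of (\ref{les}).

Let $\beta=\eps[1]\circ f^*b$ be the adjoint of $b$, and choose a distinguished triangle
\begin{equation}\label{second}
E\overset{u}{\longrightarrow}E'\longrightarrow f^*M\overset{\beta}{\longrightarrow}E[1].
\end{equation}
As $E$ and $f^*M$ lie in the heart, so does $E'$, and by (D1) we obtain an exact sequence (\ref{ext}) in $\IC(X)$. We have $u[1]\circ\beta=0$, which by adjunction says that $\R f_*(u)[1]\circ b=0$. Applying $\cur{H}^0$, we see that $\R^1f_*(u)$ vanishes on the image of $M$, which is all of $\R^1f_*E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainzero}]
Apply Lemma \ref{criterion} to $(\cur{N},x^*)$, with $K=L=k$. By Proposition \ref{hzero}, $(x^*E)^U$ is the image of $x^*f^*V$ under a morphism coming from $\cur{N}$. Since $N$ acts trivially on $x^*f^*V$, condition (S) holds. The object $E'$ of Proposition \ref{hone} is relatively unipotent by (\ref{ext}), and $u$ satisfies (I) by (\ref{bc}).
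\end{proof}

\begin{remark}
To form a universal extension one would take $M=\R^1f_*E$ and ask for $\cur{H}^0(b)$ to be the identity. Such a $b$ exists only if a certain class in $\Hom_{D(S)}(\R^1f_*E,V[2])$ vanishes, and this is the obstruction met in \cite{Laz15}. Our $M$ is instead the first cohomology of $X/S$ relative to the section. It is an extension of $\R^1f_*E$ by $e^*E/V$, and the extra term does no harm.
\end{remark}

\section{Rigid fundamental groups of proper families in char $p$}\label{charp}

Now let $k$ be a finite field with $q$ elements. Let $\cur{V}$ be a complete discrete valuation ring with residue field $k$, whose fraction field $K$ has characteristic zero. Let $f:X\rightarrow S$ be a smooth and proper morphism of smooth $k$-varieties, with geometrically connected base and fibres, and with a section $e$. We keep the notations $s$, $x$ and $i$, and write $K(s)$ for the unramified extension of $K$ with residue field $k(s)$. Frobenius means the $q$-power Frobenius $\sigma$, which is a $k$-morphism.

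Following Caro, call a variety \emph{$d$-realisable} if it has the form $Z\setminus T$, where $Z$ is a closed subscheme and $T$ a divisor (possibly empty) in the special fibre of a smooth and proper formal $\cur{V}$-scheme. This class contains all affine and all projective varieties, and is stable under products and closed subschemes.

\begin{hypothesis}\label{hyp}
The varieties $X$ and $S$ are $d$-realisable.
\end{hypothesis}

In \cite[\S3.1]{Laz15} it is assumed in addition that $S$ is an affine curve and that the closure of $X$ is smooth.

Let $\cur{N}\subset\FIsoc(X/K)$ now be the category of iterated extensions of overconvergent $F$-isocrystals $f^*V$, with $V\in\FIsoc(S/K)$. As in \S\ref{defs} it is Tannakian over $K$, and Definition \ref{defpi} gives an affine group scheme $\pi_1^\rig(X/S,e)$ in $\FIsoc(S/K)$. Its fibre at $s$ is the group $N$ over $K(s)$ defined as in (\ref{fibre}). Let $U=\pi_1^\rig(X_s,x)$ be the Tannaka group of unipotent overconvergent isocrystals on $X_s/K(s)$, taken without Frobenius structure \cite{CLS99}. Restricting to $X_s$ and forgetting Frobenius gives $\phi:U\rightarrow N$.

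\begin{theorem}\label{mainp}
Under Hypothesis \ref{hyp}, the homomorphism $\phi:\pi_1^\rig(X_s,x)\rightarrow\pi_1^\rig(X/S,e)_s$ is an isomorphism.
\end{theorem}

\subsection{Arithmetic $\cur{D}$-modules}

We use the theory of Berthelot and Caro as summarised in \cite[1.1.3]{Abe18}, and numbered items below refer to that list. For $Y$ smooth, connected and $d$-realisable, put $D(Y)=D^b_{\mathrm{hol}}(Y/K)$, with the t-structure whose heart is $\mathrm{Hol}(Y/K)[-\dim Y]$. We write $g^*$ for $g^+$ and $\R f_*$ for $f_+$.

Let $\cur{I}(Y)$ be the thick subcategory of overconvergent isocrystals on $Y/K$ generated by those which admit a Frobenius structure for some power of $\sigma$. It contains the unipotent isocrystals and the isocrystals underlying $F$-isocrystals. No Frobenius structure is part of the data in either $\cur{I}(Y)$ or $D(Y)$. Note that isocrystals on $X_s/K$ and on $X_s/K(s)$ are the same thing, and that $D(s)$ is the bounded derived category of finite dimensional $K(s)$-vector spaces.

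Facts (D1)--(D3) hold with $\cur{I}$ in place of $\IC$, for the following reasons.

\begin{itemize}
\item[(D1)] Caro's functor $\mathrm{sp}_+$ embeds $\cur{I}(Y)$ fully faithfully in $\mathrm{Hol}(Y/K)$ (item 12, and \cite{CT12}). We normalise it as $\mathrm{sp}_+(-\dim Y)[-\dim Y]$. It then takes pull-back of isocrystals to $g^+$, compatibly with Frobenius; see \cite{Car11}, and \cite{Abe14} for the Tate twist. Compatibility with composition is item 3. Among overcoherent modules, the isocrystals are those which are $\cur{O}_{\mathbb{Q}}$-coherent on local smooth formal lifts of $Y$ \cite[\S\S1.2--1.3]{Car15}. This condition is stable under kernels, cokernels and extensions.

\item[(D2)] The adjunction is item 4. Caro's theorem \cite[Th\'eor\`eme 4.2.12]{Car15} says that the direct image of an overconvergent $F$-isocrystal under a smooth and proper morphism of $d$-realisable varieties has overconvergent $F$-isocrystals as cohomology objects. (It is stated for compactified morphisms. To compactify $f$, take the closure of its graph in the product of the two ambient spaces.) If $\R^jf_*E$ is the lowest non-zero cohomology object, adjunction gives a non-zero map $f^*\R^jf_*E\rightarrow E[j]$. Since $f^*\R^jf_*E$ and $E$ lie in the heart, this forces $j\geq0$.

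\item[(D3)] Proper base change (items 5 and 8) gives $s^+f_+\cong f_{s+}i^+$, where $f_s:X_s\rightarrow s$ is the structure map. By adjunction for $f_s$ we get $\cur{H}^j(s^*\R f_*E)\cong\Hom_{D(X_s)}(\one,i^*E[j])$. Then (D3) and (\ref{bc}) follow as in \S\ref{core}.
\end{itemize}

We need one further fact, Frobenius descent (\cite{Ber00}; see also the lemma and remark in \cite[1.1.3]{Abe18}).

\begin{itemize}
\item[(D4)] The functor $\sigma^*$ is a t-exact auto-equivalence of $D(Y)$.
\end{itemize}

\subsection{Frobenius structures, proof of Theorem \ref{mainp}}

An \emph{$F$-complex} on $Y$ is an object $A\in D(Y)$ with an isomorphism $\varphi_A:\sigma^*A\isomto A$. A morphism in $D(Y)$ between $F$-complexes is \emph{equivariant} if it commutes with these isomorphisms. The $F$-complexes lying in $\cur{I}(Y)$ are exactly the overconvergent $F$-isocrystals, compatibly with pull-back. Since $\sigma$ commutes with every $k$-morphism, pull-backs preserve $F$-complexes and equivariant maps. By (D4), truncations of $F$-complexes are $F$-complexes, and the truncation maps are equivariant.

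\begin{lemma}\label{frob}
\begin{enumerate}
\item If $E$ is an $F$-complex on $X$, then $\R f_*E$ has a Frobenius structure for which the counit $\eps$ is equivariant.
\item Let $A\rightarrow B\rightarrow C\rightarrow A[1]$ be a distinguished triangle whose first arrow is an equivariant map of $F$-complexes. Then $C$ has a Frobenius structure for which the other two arrows are equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pair $(\R f_*E,\eps)$ represents the functor $\Hom(f^*(-),E)$. The functors $\sigma^*$ are equivalences commuting with $f^*$, so the pair $(\sigma^*\R f_*E,\varphi_E\circ\sigma^*\eps)$ represents it too. The unique isomorphism between these pairs is the required structure.

(2) Complete $(\varphi_A,\varphi_B)$ to a morphism from $\sigma^*$ of the triangle to the triangle itself. The third component $\sigma^*C\rightarrow C$ is an isomorphism because the first two are.
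\end{proof}

The structure in (2) need not be unique, but any choice will do.

\begin{proof}[Proof of Theorem \ref{mainp}]
Let $E\in\cur{N}$. The proofs of Propositions \ref{hzero} and \ref{hone} use only (D1)--(D3), so it is enough to follow the Frobenius structure through them.

By Lemma \ref{frob}(1), $\R f_*E$ is an $F$-complex and $\eps$ is equivariant. Hence $V$ is an $F$-isocrystal, and $\eps_0:f^*V\rightarrow E$ is a morphism in $\cur{N}$. Proposition \ref{hzero} then gives condition (S).

The map $e^*\eps$ is equivariant, so Lemma \ref{frob}(2) applied to (\ref{cone}) makes $C$ an $F$-complex. Thus $M$ is an $F$-isocrystal, and $b$ and $\beta$ are equivariant. Applying Lemma \ref{frob}(2) to the rotation $f^*M[-1]\rightarrow E\rightarrow E'\rightarrow f^*M$ of (\ref{second}) makes (\ref{ext}) an exact sequence of overconvergent $F$-isocrystals. Hence $u:E\rightarrow E'$ is a monomorphism in $\cur{N}$, and it satisfies (I) by Proposition \ref{hone} and (\ref{bc}).

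We conclude by Lemma \ref{criterion}, applied to $(\cur{N},x^*)$ with $L=K(s)$.
\end{proof}

\subsection{Extension to locally realisable families}

Over a curve which is not affine, \cite[\S3.2]{Laz15} imposes the embedding condition only locally, and defines the relative fundamental group by gluing. We finish by recovering that form of the result.

\begin{corollary}
Suppose that $S$ is covered by non-empty affine opens $S_a$ such that each $X_a=f^{-1}(S_a)$ is $d$-realisable. Then the groups $\pi_1^\rig(X_a/S_a,e)$ glue to an affine group scheme in $\FIsoc(S/K)$, whose fibre at every closed point $s$ is $\pi_1^\rig(X_s,e(s))$. If Hypothesis \ref{hyp} holds, this group scheme is $\pi_1^\rig(X/S,e)$.
\end{corollary}

\begin{proof}
Suppose first that Hypothesis \ref{hyp} holds, and let $S'\subset S$ be a non-empty affine open. Then $X'=f^{-1}(S')$ is $d$-realisable, being closed in $X\times S'$. By Theorem \ref{mainp}, the natural map
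\[
\pi_1^\rig(X'/S',e)\rightarrow\pi_1^\rig(X/S,e)|_{S'}
\]
is an isomorphism on the fibre at a closed point, and hence is an isomorphism. This gives the last assertion.

In general, we apply this to the inclusions $S_a\cap S_b\subset S_a$ and obtain gluing isomorphisms, which satisfy the cocycle condition by functoriality. They respect the filtration of each Hopf algebra $A$ by the kernels of the iterated coproducts $A\rightarrow(A/\one)^{\otimes(n+1)}$. This filtration is exhaustive because the fibres of the group are pro-unipotent. Its steps have finite rank, because the fibre of the $n$th graded piece embeds in $\Ext^1_U(\one,\one)^{\otimes n}$, which is finite dimensional by (\ref{bc}). Overconvergent $F$-isocrystals glue in the Zariski topology, and therefore so do these Hopf algebras. The fibres are given by Theorem \ref{mainp} for the families $X_a\rightarrow S_a$.
\end{proof}

\end{document}
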